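\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\SCH}{SCH}
\DeclareMathOperator{\GCH}{GCH}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\uhr}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Reflection and the failure of the SCH]{Stationary Reflection and the Failure of the SCH without the Prikry Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
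We give a short proof of a theorem of Ben-Neria, Hayut and Unger: the singular
cardinal hypothesis can fail at a strong limit cardinal $\kappa$ of any prescribed
cofinality while any fewer than $\cf(\kappa)$ stationary subsets of $\kappa^+$
have a common reflection point. No Prikry type forcing is defined or quoted. We
adjoin two explicit sets to an iterated ultrapower and read off the properties of
the resulting model from Cohen extensions of the finite iterates. A theorem of
Bukovsk\'y shows that this model is a generic extension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the compatibility of stationary reflection with the failure
of the singular cardinal hypothesis. A stationary subset $S$ of a regular
cardinal \emph{reflects at} a smaller ordinal $\delta$ if $\cf(\delta)>\omega$ and
$S\cap\delta$ is stationary in $\delta$. A family of stationary sets
\emph{reflects simultaneously} if one $\delta$ works for all of its members. The
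singular cardinal hypothesis ($\SCH$) fails at a singular strong limit cardinal
$\kappa$ if $2^\kappa>\kappa^+$.

Magidor \cite{magidor} obtained stationary reflection at $\aleph_{\omega+1}$ in a
model of $\GCH$. Sharon \cite{sharon} was the first to combine reflection at
$\kappa^+$ with the failure of $\SCH$ at $\kappa$, for $\kappa$ of countable
cofinality. Ben-Neria, Hayut and Unger \cite[Theorem 1.1]{BHU} did so for every
cofinality, and for families of size less than $\cf(\kappa)$. By a result of
Poveda, Rinot and Sinapova \cite{PRS}, this bound on the size cannot be raised.
Gitik \cite{GitikRefl} found another proof, and Benhamou and Sinapova \cite{BS}
have since obtained reflection at $\aleph_{\omega_1+1}$ with the failure of $\SCH$
at $\aleph_{\omega_1}$.

The proofs in \cite{BHU} and \cite{GitikRefl} both start from Gitik's forcing with
overlapping extenders \cite{Gitik}. They rely on its Prikry lemma and on the
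resulting analysis of cardinals in the extension. The first goes on to build a
generic for this forcing over an iterated ultrapower, and the second studies the
traces of a stationary set on the direct extension order. We prove the following
form of the theorem without any of this machinery.

\begin{theorem}\label{mainthm}
Let $\kappa$ be a singular limit of supercompact cardinals, let $\eta=\cf(\kappa)$,
and let $\lambda>\kappa$ be regular. Some set forcing preserves all cardinals and
cofinalities and forces that $\kappa$ is strong limit, that $2^\kappa=\lambda$, and
that every family of fewer than $\eta$ stationary subsets of $\kappa^+$ reflects
simultaneously.
\end{theorem}

In \cite[Theorem 1.1]{BHU}, $\kappa$ is the supremum of an $\eta$-sequence of
cardinals above $\eta$ which are interleaved with supercompact cardinals and carry
a coherent Mitchell increasing sequence of extenders. So Theorem \ref{mainthm}
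contains that result. We do not assume the extenders, or any cardinal arithmetic.

Here is the idea. Let $j\colon V\to M$ be the direct limit of the finite
iterations $j_F\colon V\to M_F$, $F\in[\eta]^{<\omega}$, of $\eta$ many extenders.
A generic for a product of Cohen posets yields a Cohen extension $N_F$ of each
$M_F$. By composing Cohen functions we get a list $T$ of $j(\lambda)$ distinct
subsets of $\eta\times j(\kappa)$ which belongs to every $N_F$. Our model $W$ is
generated over $M$ by $T$ and the tail of the Cohen generic. Since $W\subseteq N_F$
for all $F$, an object of $W$ splits into $\eta$ pieces, one in each $N_F$, and
there we only have to understand Cohen forcing. This single observation gives
preservation of cofinalities and stationary reflection. It also gives the covering
property which, by Bukovsk\'y's theorem, makes $W$ a generic extension of $M$.
Elementarity then provides a poset in $V$. The price is that we do not exhibit this
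poset.

Several ingredients come from earlier work. The study of intersections of iterated
ultrapowers goes back to Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Dehornoy}. Hayut
and Unger \cite{HU} applied it to reflection, and Hayut \cite{Hayut} used it to
derive the basic properties of several Prikry type forcings. The models $N_F$ are
essentially those of \cite[Section 3.1]{BHU}. They mirror the way in which Gitik's
forcing shrinks its Cohen parts, and they are built by Woodin's surgery argument
(see \cite{Gitik89}). From \cite[Section 4]{BHU} we take the strategy of pulling
back stationary sets and thinning clubs modulo the bounded ideal. What is new is the
direct definition of $T$, and the use of covering in place of the extender based
forcing and of the closure of the final model under sequences.

Section \ref{ground} lists the general facts that we quote and prepares the ground
model. Section \ref{iteration} constructs $M$ and the models $N_F$. In Section
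\ref{model} we define $W$ and determine its cofinalities and the power of
$j(\kappa)$. Section \ref{reflection} proves reflection in $W$ and concludes the
proof.

\section{The ground model}\label{ground}

We write $p\leq q$ when $p$ is the stronger condition. An elementary embedding
$k\colon P\to P'$ has \emph{width} $\leq\nu$ if every element of $P'$ lies in $k(Z)$
for some $Z\in P$ with $|Z|^P\leq\nu$. Such a $k$ is continuous at every limit
ordinal whose cofinality in $P$ is above $\nu$ or below the critical point. Besides
textbook material on products and Easton iterations \cite{Cummings, Jech}, and
Laver's indestructibility argument \cite{Laver}, we use three facts.

\begin{fact}[Solovay \cite{Solovay}]\label{solovay}
If $\theta$ is supercompact, then $\tau^{<\theta}=\tau$ for all regular
$\tau\geq\theta$, and $2^\sigma=\sigma^+$ for all singular strong limit
$\sigma>\theta$.
\end{fact}

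\begin{fact}[{\cite[Proposition 15.1]{Cummings}}]\label{lift}
Let $k\colon P\to P'$ have width $\leq\nu$, and suppose that in $P$ any $\nu$ dense
open subsets of $\qo$ have dense intersection. If $g\subseteq\qo$ is $P$-generic,
then $k``g$ generates a $P'$-generic filter $g'$, and $k$ lifts to an embedding
$P[g]\to P'[g']$ of width $\leq\nu$.
\end{fact}

\begin{fact}[Bukovsk\'y \cite{Buk73}, see also \cite{FFS}]\label{bukovsky}
Let $M$ be an inner model of $W$, both satisfying $\mathrm{ZFC}$, and let $\chi$ be a
cardinal of $M$. Suppose that for every function $f\in W$ from an ordinal to the
ordinals there is $g\in M$ such that $f(x)\in g(x)$ and $|g(x)|^M\leq\chi$ for all
$x\in\dom(f)$. Then $W$ is a set generic extension of $M$.
\end{fact}

Fix $\kappa$, $\eta$ and $\lambda$ as in Theorem \ref{mainthm}. We begin with a
version of Laver's preparation that changes no cofinalities.

\begin{lemma}\label{prep}
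In a cofinality preserving extension there is an increasing sequence
$\la\kappa_\alpha\mid\alpha<\eta\ra$ of supercompact cardinals above $\eta$, cofinal
in $\kappa$, such that each $\kappa_\alpha$ remains supercompact after any
$\kappa_\alpha$-directed closed forcing which preserves cofinalities.
\end{lemma}

\begin{proof}
Choose supercompact cardinals $\eta<\theta<\kappa_0<\kappa_1<\cdots$ cofinal in
$\kappa$. Each $\kappa_\alpha$ exceeds the supremum of its predecessors, so there is
$\ell\colon\kappa\to V_\kappa$ whose restriction to each $\kappa_\alpha$ is a Laver
function. Define an Easton support iteration $\po_\kappa$ as follows. Stage $\gamma$
is active if $\gamma>\theta$ is measurable, $\ell``\gamma\subseteq V_\gamma$, and
$\ell(\gamma)=(\dot\qo,\chi)$, where $\dot\qo$ is a $\po_\gamma$-name for a
$\gamma$-directed closed poset \emph{which preserves cofinalities}. We force with
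$\dot\qo$ at active stages and do nothing at the others. As usual, if $\gamma$ is
active or is some $\kappa_\alpha$, then the iteration beyond $\po_\gamma$ is
$\gamma$-directed closed.

We check by induction that every $\po_\delta$ preserves cofinalities. Only limits
$\delta$ of active stages need attention. If $\delta$ is regular then
$|\po_\delta|\leq\delta$, and if it is singular then $|\po_\delta|\leq\delta^+$ by
Fact \ref{solovay}. In both cases a regular cardinal which becomes singular must get
a cofinality $\rho<\delta$. The witnessing sequence is then added by $\po_\gamma$ for
an active $\gamma\in(\rho,\delta)$, contrary to the induction hypothesis.

Whether a poset preserves cofinalities is absolute to sufficiently closed inner
models. So Laver's proof applies unchanged, and shows that after $\po_{\kappa_\alpha}$
the supercompactness of $\kappa_\alpha$ is indestructible by $\kappa_\alpha$-directed
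closed forcing which preserves cofinalities. This class of posets is closed under
two step iterations and contains the rest of $\po_\kappa$.
\end{proof}

From now on $V$ denotes this extension. Choose singular strong limit cardinals
$\nu_\alpha\in(\kappa_\alpha,\kappa_{\alpha+1})$ of cofinality $\kappa_\alpha$, so that
$\nu_\alpha^{<\kappa_\alpha}=\nu_\alpha$. For $0<\beta\leq\eta$ let
$\sigma_\beta=\sup_{\alpha<\beta}\nu_\alpha$. This is a singular strong limit cardinal,
and $\sigma_\beta<\kappa_\beta$ if $\beta<\eta$. Fact \ref{solovay} gives
$2^{\sigma_\beta}=\sigma_\beta^+$, $2^{\nu_\alpha}=\nu_\alpha^+$ and
$\lambda^{\nu_\alpha}=\lambda$.

Let $\A_\alpha$ be the poset of partial functions from $\lambda$ to $\kappa_\alpha$ of
size at most $\nu_\alpha$, and let $\A=\prod_{\alpha<\eta}\A_\alpha$ with full support.
The subscripts ${<}\beta$ and ${\geq}\beta$ denote restrictions of products, conditions
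and filters. The poset $\A_{\geq\beta}$ is $\nu_\beta^+$-directed closed. By the
$\Delta$-system lemma $\A_{<\beta}$ is $\sigma_\beta^{++}$-cc, and by Easton's lemma it
remains so after forcing with $\A_{\geq\beta}$.

\begin{lemma}\label{cohen}
$\A$ preserves cofinalities. Hence $\kappa_\beta$ is supercompact after forcing with
$\A_{\geq\beta}$.
\end{lemma}

\begin{proof}
Given a regular $\rho$, let $\beta$ be least with $\rho\leq\nu_\beta$, or $\beta=\eta$ if
there is none. Then $\A_{\geq\beta}$ is $\rho^+$-closed. If $\beta>0$ then
$\sigma_\beta<\rho$, so $\A_{<\beta}$ is $\rho^+$-cc. By Easton's lemma no regular cardinal
above $\rho$ gets cofinality $\rho$.
\end{proof}

\begin{lemma}\label{extenders}
There are elementary embeddings $e_\alpha\colon V\to P_\alpha$ for $\alpha<\eta$ such that,
writing $E_\alpha=e_\alpha\uhr\mathcal P(\nu_\alpha\times\nu_\alpha)$ for the extender of
$e_\alpha$:
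\begin{enumerate}
\item $e_\alpha$ has critical point $\kappa_\alpha$, $e_\alpha(\kappa_\alpha)>\lambda$, and
$P_\alpha$ is closed under $\nu_\alpha$-sequences;
\item every element of $P_\alpha$ is $e_\alpha(f)(\xi)$ for some function $f$ on
$\nu_\alpha$ and some $\xi<e_\alpha(\nu_\alpha)$, and $|e_\alpha(\nu_\alpha)|=\lambda$;
\item $E_\gamma\in e_\alpha(V_{\kappa_\alpha})$ for all $\gamma<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work by recursion on $\alpha$ and write $\nu=\nu_\alpha$. By (2), each earlier $E_\gamma$
is in $H(\lambda^+)$. Since $\lambda^\nu=\lambda$, there is a transitive
$Y\subseteq H(\lambda^+)$ of size $\lambda$ which contains $\lambda$ and the earlier
$E_\gamma$ and is closed under pairs and $\nu$-sequences. Let $J\colon V\to P$ witness that
$\kappa_\alpha$ is $\lambda$-supercompact. Then $Y\subseteq J(V_{\kappa_\alpha})$. Let
\[
X=\{J(f)(y,J``\nu)\mid y\in Y,\ \dom(f)=V_{\kappa_\alpha}\times\mathcal P_{\kappa_\alpha}(\nu)\}\prec P .
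\]
Let $P_\alpha$ be the transitive collapse of $X$, and let $e_\alpha$ be $J$ followed by the
collapsing map. The collapse fixes $Y$ pointwise, which gives (3) and the first two parts
of (1). A sequence $\la J(f_\xi)(y_\xi,J``\nu)\mid\xi<\nu\ra$ is definable in $P$ from
$J(\la f_\xi\mid\xi<\nu\ra)$, $\la y_\xi\mid\xi<\nu\ra$ and $J``\nu$, so it is in $X$. This
completes (1). For (2), the common domain of the functions $f$ has size $\nu$, and
$|X\cap J(\nu)|\leq\lambda\cdot 2^\nu=\lambda$.
\end{proof}

\section{The iterated ultrapower $M$ and the generic filters $H^F$}\label{iteration}

\subsection{Finite iterations}
The letters $F$ and $G$ always denote finite subsets of $\eta$, of which there are $\eta$
many. We apply embeddings to classes in the usual way,
$e(P)=\bigcup_\xi e(P\cap V_\xi)$. For $F=\{\alpha_1<\dots<\alpha_n\}$ let
\[
j_F=e_{\alpha_1}\circ\dots\circ e_{\alpha_n},\qquad M_F=j_F(V).
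\]
Thus $j_F\colon V\to M_F$ is elementary. We set $j_\emptyset=\mathrm{id}$ and
$\min\emptyset=\eta$.

\begin{lemma}\label{finite}
$M_F$ is closed under $\nu_\gamma$-sequences for $\gamma\leq\min F$, and contains $E_\gamma$
for $\gamma<\min F$. If $F\neq\emptyset$, then $j_F$ has width $\leq\nu_{\max F}$.
\end{lemma}

\begin{proof}
Use induction on $|F|$. Let $\alpha=\min F$ and $F'=F\setminus\{\alpha\}$, so that
$M_F=e_\alpha(M_{F'})$. Since $M_{F'}$ is closed under $\nu_\alpha$-sequences, $M_F$ is
closed under $\nu_\alpha$-sequences in $P_\alpha$, and hence in $V$. For $\gamma<\alpha$ we
have $E_\gamma\in e_\alpha(V_{\kappa_\alpha})=j_F(V_{\kappa_\alpha})\subseteq M_F$. Finally,
each $x\in M_F$ lies in $e_\alpha(Z)$ for some $Z\subseteq M_{F'}$ of size at most
$\nu_\alpha$. By induction $Z\subseteq j_{F'}(Z')$ for some $Z'$ of size at most
$\nu_{\max F}$, and then $x\in j_F(Z')$.
\end{proof}

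In particular every $M_F$ is closed under $\eta$-sequences. Moreover, if $\gamma<\min F$,
then $e_\gamma\uhr M_F$ is the ultrapower of $M_F$ by $E_\gamma$ as formed inside $M_F$,
because $M_F$ has the extender and all functions from $\nu_\gamma$ to $M_F$.

Now take any $\gamma\notin F$. Let $L=F\cap\gamma$ and $G=F\cup\{\gamma\}$. Applying $j_L$ to
$e_\gamma\uhr M_{F\setminus\gamma}$, we see that
\[
j_{F,G}=j_L(e_\gamma)\uhr M_F\colon M_F\to M_G
\]
is the internal ultrapower of $M_F$ by $j_L(E_\gamma)$. It has critical point
$j_F(\kappa_\gamma)$ and width $\leq j_F(\nu_\gamma)$. By elementarity,
\begin{equation}\label{shift}
j_L(e_\gamma)\circ j_L=j_L\circ e_\gamma ,
\end{equation}
so $j_{F,G}\circ j_F=j_G$. The order in which two indices $\gamma<\delta$ are added to $F$
does not matter. Indeed, with $k=j_{F\cap(\gamma,\delta)}(e_\delta)$, the two composite maps
are the restrictions to $M_F$ of $j_L(e_\gamma\circ k)$ and $j_L(e_\gamma(k)\circ e_\gamma)$,
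and these are equal. So we get a commuting system of maps $j_{F,G}$ for $F\subseteq G$, and
$M_G\subseteq M_F$. Let $M$ be its direct limit, with limit maps $j_{F,\infty}$, and let
$j=j_{\emptyset,\infty}$. By Lemma \ref{finite}, $j$ has width $\leq\kappa$. All of these maps
fix the ordinals up to $\eta$.

The model $M$ is well-founded by the usual argument. Call $\xi_0$ \emph{bad} if there are a
linear iteration $V=Q_0\to Q_1\to\cdots$ and ordinals $\xi_n$ such that $\xi_{n+1}$ is below
the image of $\xi_n$ for all $n$. Here each step is to be a finite composition of internal
extender ultrapowers, with target closed under $\omega$-sequences. If $M$ is ill-founded,
there is a least bad $\xi_0$. The rest of its witness is coded in $Q_1$, so $\xi_1$ is bad in
$Q_1$, contradicting elementarity. We take $M$ to be transitive.

The $\eta$ many extenders used in the system above $F$ belong to $M_F$, and so does their
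sequence. Therefore \emph{$M$ and the maps $j_{G,\infty}$ for $G\supseteq F$ are definable in
$M_F$}.

\begin{lemma}\label{continuity}
Let $\xi=j_{F,\infty}(\bar\xi)$ be a limit ordinal. If
$\cf^M(\xi)\notin[j(\kappa_\gamma),j(\nu_\gamma)]$ for all $\gamma\notin F$, then $j_{F,\infty}$
is continuous at $\bar\xi$. For a given limit ordinal $\xi$, these hypotheses hold for all
sufficiently large $F$.
\end{lemma}

\begin{proof}
For $G\supseteq F$ and $\gamma\notin G$, the cofinality of $j_{F,G}(\bar\xi)$ in $M_G$ is
outside $[j_G(\kappa_\gamma),j_G(\nu_\gamma)]$, so $j_{G,G\cup\{\gamma\}}$ is continuous there.
Continuity passes to compositions and to the direct limit. For the last sentence, note that
the intervals are pairwise disjoint.
\end{proof}

\subsection{Transferring the Cohen generic}
Fix a $V$-generic $H\subseteq\A$. The rest of the construction takes place in $V[H]$, which
has no new $\eta$-sequences of ordinals. Let
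\[
\A^F_\alpha=j_{F\cap(\alpha+1)}(\A_\alpha),\qquad
\lambda^F_\alpha=j_{F\cap(\alpha+1)}(\lambda),\qquad
\A^F=\prod_{\alpha<\eta}\A^F_\alpha .
\]
The model $M_{F\setminus(\alpha+1)}$ computes $\A_\alpha$ correctly. So in $M_F$, the poset
$\A^F_\alpha$ consists of the partial functions from $\lambda^F_\alpha$ to $j_F(\kappa_\alpha)$
of size at most $j_F(\nu_\alpha)$. As $\lambda^F_\alpha\leq j_F(\lambda)$, the poset $\A^F$ is a
factor of $j_F(\A)$ in $M_F$. In particular it preserves cofinalities over $M_F$.

For $q\in\A_\alpha$, obtain $q^*$ from $e_\alpha(q)$ by changing the value at $e_\alpha(x)$ to
$x$, for every $x\in\dom(q)$. By Lemma \ref{extenders}(1), $q^*\in e_\alpha(\A_\alpha)$. The map
$q\mapsto q^*$ preserves the order.

\begin{definition}
For $p\in\A$ define $p^F\in\A^F$ by $p^F_\alpha=j_{F\cap\alpha}(p_\alpha^*)$ for $\alpha\in F$,
and $p^F_\alpha=j_{F\cap\alpha}(p_\alpha)$ for $\alpha\notin F$. Let $H^F$ be the filter on
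$\A^F$ generated by $\{p^F\mid p\in H\}$.
\end{definition}

Suppose that $\gamma\notin F$, $G=F\cup\{\gamma\}$ and $k=j_{F,G}$. Then \eqref{shift} and the
elementarity of $j_{F\cap\gamma}$ give
\begin{equation}\label{step}
p^G_\alpha=
\begin{cases}
p^F_\alpha & \text{if }\alpha<\gamma,\\
k(p^F_\gamma)\text{ overwritten by }\{(k(x),x)\mid x\in\dom(p^F_\gamma)\} & \text{if }\alpha=\gamma,\\
k(p^F_\alpha) & \text{if }\alpha>\gamma.
\end{cases}
\end{equation}
So $p^G=\pi(p^F)$ for an order preserving map $\pi\in M_F$ which acts coordinatewise, and $H^G$
is generated by $\pi``H^F$.

\begin{proposition}\label{generic}
$H^F$ is $\A^F$-generic over $M_F$.
\end{proposition}

\begin{proof}
We pass by induction from $F$ to $G=F\cup\{\gamma\}$, where $\gamma<\min F$. Here
$k=e_\gamma\uhr M_F$. Let $\B=\A^F_{\geq\gamma}$, which is $\nu_\gamma^+$-closed in $M_F$. Then
$\A^F=\A_{<\gamma}\times\B$ and $\A^G=\A_{<\gamma}\times k(\B)$. The filter $H_{<\gamma}$ is generic
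over $M_F[H^F_{\geq\gamma}]$, which includes $M_G$ and contains $H^G_{\geq\gamma}$. By the product
lemma it suffices to show that $H^G_{\geq\gamma}$ meets each dense open $D\subseteq k(\B)$ in $M_G$.

Work in $M_F$. By width and closure there is a dense open $D_0\subseteq\B$ with
$k(D_0)\subseteq D$. An \emph{alteration} of $p\in\B$ is a partial function $s$ from
$\dom(p_\gamma)$ to $\kappa_\gamma$ with $|s|<\kappa_\gamma$. Let $p[s]$ be the result of
overwriting $p_\gamma$ by $s$, and let
\[
D_1=\{p\in\B\mid p[s]\in D_0\text{ for every alteration }s\text{ of }p\}.
\]
This set is dense. For one alteration $s$ of $p$, we can extend $p[s]$ into $D_0$ and then restore
the old values on $\dom(s)$. Since $p$ has at most $\nu_\gamma$ alterations, closure gives
$p'\leq p$ with $p'[s]\in D_0$ for all of them. Repeat this $\kappa_\gamma$ times, taking unions at
limits. Each alteration of the final union is an alteration of an earlier stage, so the union is in
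$D_1$.

Take $p\in H^F_{\geq\gamma}\cap D_1$. Then $k(p)\in k(D_1)$, and $\pi(p)$ is obtained from $k(p)$ by
an alteration in $M_G$ of size at most $\nu_\gamma<k(\kappa_\gamma)$. Hence
$\pi(p)\in k(D_0)\subseteq D$.
\end{proof}

Let $N_F=M_F[H^F]$. We will use the following properties throughout.
\begin{itemize}
\item $N_F$ has the same cofinalities as $M_F$.
\item $N_F$ is closed under $\eta$-sequences in $V[H]$, since it satisfies choice and contains all
$\eta$-sequences of ordinals.
\item If $F\subseteq G$, then $N_G\subseteq N_F$, by \eqref{step}.
\item If $\beta>\max F$, then $H^F_{\geq\beta}$ is generated by $j_F``H_{\geq\beta}$. So by Fact
\ref{lift}, $j_F$ lifts to an embedding
\begin{equation}\label{tail}
j_F\colon V[H_{\geq\beta}]\to M_F[H^F_{\geq\beta}]
\end{equation}
of width less than $\kappa_\beta$. The model $N_F$ is an extension of the target by $\A^F_{<\beta}$,
which is $j_F(\sigma_\beta^{++})$-cc there.
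\end{itemize}

\section{The model $W$}\label{model}

Let $h^F_\alpha\colon\lambda^F_\alpha\to j_F(\kappa_\alpha)$ be the generic function added by coordinate
$\alpha$ of $H^F$. For $\alpha\in F$, let $\alpha=\alpha_1<\dots<\alpha_n$ list $F\setminus\alpha$, and put
\[
T^F(x,\alpha)=h^F_{\alpha_1}\circ\dots\circ h^F_{\alpha_n}(x)
\]
whenever the right side is defined. So $T^F\in N_F$ is a partial function from $j_F(\lambda)\times F$ to
$j_F(\kappa)$.

\begin{lemma}\label{coherence}
If $F\subseteq G$ and $T^F(x,\alpha)=y$, then $T^G(j_{F,G}(x),\alpha)=j_{F,G}(y)$.
\end{lemma}

\begin{proof}
We may assume that $G=F\cup\{\gamma\}$ with $\gamma\notin F$. Let $k=j_{F,G}$. By \eqref{step},
\[
h^G_\beta=h^F_\beta\quad(\beta<\gamma),\qquad
h^G_\gamma\circ k=\mathrm{id}\text{ on }\lambda^F_\gamma,\qquad
h^G_\beta\circ k=k\circ h^F_\beta\quad(\beta>\gamma).
\]
If $\gamma<\alpha$, the last equation suffices. Suppose that $\gamma>\alpha$, and let $z$ be the result of
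applying to $x$ the factors of $T^F$ with index above $\gamma$. The next factor is defined at $z$, and its
domain is $\lambda^F_\gamma$. So in the computation of $T^G(k(x),\alpha)$, the factors above $\gamma$ take
$k(x)$ to $k(z)$, the new factor $h^G_\gamma$ takes $k(z)$ to $z$, and the remaining factors take $z$ to $y$.
Finally $k(y)=y$, because $y<j_F(\kappa_\alpha)<j_F(\kappa_\gamma)$.
\end{proof}

Thus $T=\bigcup_F j_{F,\infty}``T^F$ is a partial function from $j(\lambda)\times\eta$ to $j(\kappa)$. In the
union we may restrict to the sets $G$ that include a given $F$. It follows that $T\in N_F$ for every $F$.

\begin{lemma}\label{distinct}
The partial functions $T(x,\cdot)$ for $x<j(\lambda)$ are pairwise distinct.
\end{lemma}

\begin{proof}
Let $x=j_{F,\infty}(\bar x)$, let $\alpha>\max F$, and let $G=F\cup\{\alpha\}$. Then
$T^G(j_{F,G}(\bar x),\alpha)=h^G_\alpha(j_{F,G}(\bar x))=\bar x$, so $T(x,\alpha)=j_{G,\infty}(\bar x)$. Hence
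$T(\cdot,\alpha)$ is defined and injective on $j_{F,\infty}``j_F(\lambda)$. Any two ordinals below $j(\lambda)$
lie in one such set.
\end{proof}

We need one more set, which is used only for reflection. For conditions in $\A$, or in $j(\A)$, write
$p\leq^*q$ if $p_{\geq\beta}\leq q_{\geq\beta}$ for some $\beta<\eta$. Let
\[
K=\{q\in\A\mid\exists p\in H\ \ p\leq^*q\},\qquad
K^\infty=\{q\in j(\A)\mid\exists p\in H\ \ j(p)\leq^*q\}.
\]
Since $p^F$ and $j_F(p)$ agree above $\max F$, the set $K^\infty$ consists of those $q\in j(\A)$ with
$j_{F,\infty}(r)\leq^*q$ for some $r\in H^F$. So $K^\infty\in N_F$ for every $F$.

\begin{definition}
$W=M[T,K^\infty]$ is the least model of $\mathrm{ZFC}$ which has $M$ as an inner model and contains $T$ and
$K^\infty$.
\end{definition}

Both sets are subsets of elements of $M$, so $W$ is the usual extension of $M$ by a set of ordinals. Its
construction is absolute, and therefore
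\[
M\subseteq W\subseteq N_F\quad\text{for every }F.
\]

\begin{proposition}\label{extension}
$W$ is a set generic extension of $M$.
\end{proposition}

\begin{proof}
Let $\chi=|\A|^V\geq\kappa$. We verify the hypothesis of Fact \ref{bukovsky} for $j(\chi)$. Let $f\in W$ map an
ordinal to the ordinals. The partial function
\[
f_F=\{(x,y)\mid f(j_{F,\infty}(x))=j_{F,\infty}(y)\}
\]
belongs to $N_F$, which is an extension of $M_F$ by a poset of size at most $j_F(\chi)$. So there is a function
$g_F\in M_F$ whose values have size at most $j_F(\chi)$, with $f_F(x)\in g_F(x)$ for all $x\in\dom(f_F)$. As $j$
has width $\leq\kappa$, there is a single $Z\in V$ of size at most $\kappa$ such that all
$j_{F,\infty}(g_F)$ lie in $j(Z)$. In $M$, let $g(x)$ be the union of those values $u(x)$, for functions
$u\in j(Z)$, which have size at most $j(\chi)$. Every pair $(x,f(x))$ is in the range of some $j_{F,\infty}$, so
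$f(x)\in g(x)$.
\end{proof}

\begin{proposition}\label{cofinalities}
$M$ and $W$ have the same cofinalities, and hence the same cardinals.
\end{proposition}

\begin{proof}
Let $\mu$ be regular in $M$. If $\mu\leq\eta$, then $\mu$ is regular even in $V[H]$. So let $\mu>\eta$, and let
$f\colon\xi\to\mu$ be in $W$, with $\xi<\mu$. By Lemma \ref{continuity}, for all large $F$ we have
$\xi=j_{F,\infty}(\xi_F)$ and $\mu=j_{F,\infty}(\mu_F)$, with $j_{F,\infty}$ continuous at $\mu_F$. Now $\mu_F$ is
regular in $N_F$, so $\cf^{N_F}(\mu)=\mu_F>\xi_F$. Hence $f$ is bounded on $j_{F,\infty}``\xi_F$. These $\eta$ many
sets cover $\xi$. The sequence of bounds belongs to each $N_F$, and $\mu_F>\eta$. So $f$ is bounded in $\mu$.
\end{proof}

\begin{proposition}\label{arithmetic}
In $W$, $j(\kappa)$ is strong limit and $2^{j(\kappa)}=j(\lambda)$.
\end{proposition}

\begin{proof}
Let $\alpha<\beta<\eta$ and $\theta=e_\beta(\kappa_\beta)\leq j(\kappa_\beta)$. In $M_{\{\beta\}}$ the cardinal $\theta$
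is inaccessible and the extenders $E_\gamma$ for $\gamma<\beta$ have rank below $\theta$. So each such $e_\gamma$ maps
$\theta$ into $\theta$, and $j_G(\kappa_\alpha)=j_{G\cap\beta}(\kappa_\alpha)<\theta$ for all $G$. The ordinal
$j(\kappa_\alpha)$ is the union of the sets $j_{G,\infty}``j_G(\kappa_\alpha)$ for $G\ni\beta$. Computing this union in
$M_{\{\beta\}}$, we get $j(\kappa_\alpha)<\theta$. In that model $\A^{\{\beta\}}$ is the product of $\A_{<\beta}$, which has
size less than $\theta$, and a $\theta^+$-closed poset. So $\theta$ is strong limit in $N_{\{\beta\}}$, and $W$ has no
injection of $\theta$ into $\mathcal P(j(\kappa_\alpha))$. As $j(\kappa)=\sup_\alpha j(\kappa_\alpha)$, it is strong limit in
$W$.

Lemma \ref{distinct} gives $2^{j(\kappa)}\geq j(\lambda)$ in $W$. For the other inequality we count in $V[H]$. By Lemma
\ref{extenders}(2), each $e_\gamma$ maps ordinals of size at most $\lambda$ to ordinals of size at most $\lambda$, so
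$|j(\kappa)|\leq\lambda$. Thus $V[H]$ has at most $\lambda^\eta=\lambda$ functions from $\eta$ to $j(\kappa)$, while
$j(\lambda^+)\geq\lambda^+$. So $W$ satisfies $2^{j(\kappa)}=j(\kappa)^\eta<j(\lambda^+)$.
\end{proof}

\section{Stationary reflection in $W$}\label{reflection}

It remains to prove the following.

\begin{theorem}\label{reflectionW}
In $W$, every family of fewer than $\eta$ stationary subsets of $j(\kappa^+)$ reflects simultaneously.
\end{theorem}

In this section $F$ is nonempty. We first show that a stationary set of $W$ has a stationary preimage in some $N_F$.

\begin{claim}\label{clubs}
Suppose that $C_F\in N_F$ is a club in $j_F(\kappa^+)$ for each $F$. Then there is a club $C\subseteq j(\kappa^+)$ in $W$
whose preimage under $j_{F,\infty}$ is included in $C_F$ for every $F$.
\end{claim}

\begin{proof}
A dense open subset of $(\A,\leq^*)$ is invariant under changes to boundedly many coordinates, so it is dense open in $\A$
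and in each $\A_{\geq\beta}$. Hence $K$ is $V$-generic for $(\A,\leq^*)$, and any $\nu_\beta$ such sets have dense
intersection. Intersecting in $\eta$ groups, the same holds for any $\kappa$ of them. So $V[K]$ has no new $\kappa$-sequences
of ordinals, and by Fact \ref{lift}, $j$ lifts to $j\colon V[K]\to M[K^\infty]\subseteq W$.

Given $F$, consider the embedding \eqref{tail} for $\beta=\max F+1$. By the chain condition, $C_F$ has a subclub in
$M_F[H^F_{\geq\beta}]$. By width, this subclub is in $j_F(Z)$ for a family $Z\in V[H_{\geq\beta}]$ of fewer than $\kappa$ clubs
in $\kappa^+$. So $D_F=\bigcap Z$ is a club with $j_F(D_F)\subseteq C_F$.

Let $\dot D$ be an $\A$-name for the club $\bigcap_F D_F$, which is forced by every condition to be a club. For $\beta<\eta$ let
\[
D^\beta=\{\xi\mid\exists p\in H\ \ p_{\geq\beta}\Vdash_\A\xi\in\dot D\}.
\]
In $V[H_{\geq\beta}]$ this is the set of ordinals which $\A_{<\beta}$ forces into $\dot D$, so it is a club by the chain
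condition. These clubs decrease as $\beta$ grows. Let $D$ be their intersection. Then
\[
D=\{\xi\mid\exists q\in K\ \forall\beta<\eta\ \ q_{\geq\beta}\Vdash_\A\xi\in\dot D\}.
\]
The inclusion from left to right holds because any $\eta$ elements of $H$ have a lower bound in $H$. For the converse, a
witness $q\in K$ shows that $\xi\in D^\beta$ for all large $\beta$. Thus $D\in V[K]$, and $C=j(D)$ is a club in $W$.

Suppose that $j_{F,\infty}(\xi)\in C$. By the continuity of $j_F$ at $\kappa^+$ there is $\zeta<\kappa^+$ with $\xi<j_F(\zeta)$.
The set $d=D\cap\zeta$ is in $V$, and $j_{F,\infty}(\xi)\in j(d)$. So $\xi\in j_F(d)\subseteq j_F(D_F)\subseteq C_F$.
\end{proof}

For $S\subseteq j(\kappa^+)$ in $W$, let $S^F\in N_F$ be the set of limit ordinals $\xi$ such that $j_{F,\infty}(\xi)\in S$, the map
$j_{F,\infty}$ is continuous at $\xi$, and $\cf^{M_F}(\xi)<j_F(\kappa_{\max F})$.

\begin{claim}\label{preimage}
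If $S$ is stationary in $W$, then for some $F$ the set $S^F$ is stationary in $j_F(\kappa^+)$ in $N_F$.
\end{claim}

\begin{proof}
Otherwise choose clubs $C_F\in N_F$ disjoint from $S^F$, and let $C$ be given by Claim \ref{clubs}. Take a limit ordinal in
$S\cap C$. Its cofinality in $M$ is below some $j(\kappa_\alpha)$. So by Lemma \ref{continuity}, for large $F$ it is the image of a
point of $S^F$. That point is also in $C_F$, a contradiction.
\end{proof}

The next claim is the standard derivation of reflection from supercompactness, stated so that the reflection points can be
intersected. It is a theorem of $\mathrm{ZFC}$, and we will apply it in the target of \eqref{tail}.

\begin{claim}\label{measure}
Let $J\colon V\to P$ witness that $\theta$ is $\tau$-supercompact, where $\tau>\theta$ is regular, and let
$U=\{Z\subseteq\tau\mid\sup J``\tau\in J(Z)\}$. Let $\qo$ be $\chi$-cc for some $\chi<\theta$. Suppose that $q\in\qo$ forces that
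$\dot S\subseteq\tau$ is a stationary set of limit ordinals of ground model cofinality less than $\theta$. Then
$\{\delta\mid q\Vdash\dot S\text{ reflects at }\delta\}\in U$.
\end{claim}

\begin{proof}
Let $g'\subseteq J(\qo)$ be $V$-generic with $J(q)\in g'$. As $J(A)=J``A$ for every antichain $A$ of $\qo$, the preimage $g$ of $g'$
under $J$ is $V$-generic. Let $S=\dot S^g$, so that $J``S\subseteq J(\dot S)^{g'}$. By the closure of $P$, the poset $J(\qo)$ is
$\chi$-cc in $V$. So every club of $\tau$ in $V[g']$ has a subclub in $V$, and $S$ is stationary in $V[g']$. Since $J$ is continuous at
the points of $S$, the set $J``S$ is stationary in $\sup J``\tau$. Hence $J(\dot S)^{g'}$ reflects at $\sup J``\tau$ in $V[g']$, and
therefore in $P[g']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflectionW}]
Let $S_i$, for $i<\mu$, be stationary in $W$, where $\mu<\eta$. Choose $F_i$ for $S_i$ by Claim \ref{preimage}. As $\eta$ is regular,
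there is $\beta<\eta$ above all $\max F_i$. By Lemma \ref{cohen}, $\kappa_\beta$ is supercompact in $V[H_{\geq\beta}]$. In that model let
$U$ be the $\kappa_\beta$-complete ultrafilter on $\kappa^+$ defined as in Claim \ref{measure}. It concentrates on the ordinals $\delta$
with $\sigma_\beta<\cf(\delta)<\kappa_\beta$.

Fix $i$ and write $F=F_i$. Apply Claim \ref{measure} in $M_F[H^F_{\geq\beta}]$ to $j_F(U)$, the poset $\A^F_{<\beta}$ and a name for
$S_i^F$. We get a set in $j_F(U)$ at every point of which $S_i^F$ reflects in $N_F$. The embedding \eqref{tail} has width less than
$\kappa_\beta$ and $U$ is $\kappa_\beta$-complete, so this set includes $j_F(Z_i)$ for some $Z_i\in U$.

The sequence $\la Z_i\mid i<\mu\ra$ is in $V[H_{\geq\beta}]$, so we can pick $\delta\in\bigcap_{i<\mu}Z_i$ with
$\sigma_\beta<\cf(\delta)<\kappa_\beta$. We claim that every $S_i$ reflects at $j(\delta)$. Again write $F=F_i$. In $N_F$ the set $S_i^F$
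reflects at $j_F(\delta)$. The map $j_{F,\infty}$ is continuous at the points of $S_i^F$. By Lemma \ref{continuity} it is also continuous at
$j_F(\delta)$, because $\cf(\delta)$ lies in none of the intervals $[\kappa_\gamma,\nu_\gamma]$. So in $N_F$ the image of
$S_i^F\cap j_F(\delta)$ is a stationary subset of $j(\delta)$, and it is included in $S_i$. Since $W\subseteq N_F$, the set $S_i$ reflects at
$j(\delta)$ in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Propositions \ref{extension}, \ref{cofinalities} and \ref{arithmetic} and Theorem \ref{reflectionW}, $W$ is a set generic extension of $M$
in which the conclusion of the theorem holds for $j(\kappa)$, $j(\lambda)$ and $j(\eta)=\eta$. Some condition of the generic filter forces
this. So $M$ satisfies that there is a poset as required for these parameters, and by the elementarity of $j$, $V$ satisfies the same for
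$\kappa$, $\lambda$ and $\eta$. The preparation of Lemma \ref{prep}, followed by this poset, is the desired forcing.
\end{proof}

\end{document}
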